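\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title[Topological Morsification]{Topological Morsification of Fibers\\ with Components of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 32S50, 57K43}
\keywords{Fibered surface, singular fiber, Morsification, Lefschetz fibration}

\begin{document}

\begin{abstract}
We prove the $C^\infty$ form of the Morsification conjecture in a stable range. A singular fiber with any configuration and any multiplicities splits, inside its own neighborhood, into Lefschetz fibers and at most one multiple smooth fiber, provided that its multiple components outside the rational chains have large genus. No reduced component is needed. It follows that every fibered surface has cyclic coverings of every degree all of whose fibers split in this way. We also obtain positive factorizations of prescribed length for periodic maps with large quotient genus.
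\end{abstract}

\maketitle

\section*{Introduction}

A \emph{fiber germ} is a proper holomorphic map $f\colon S\to\Delta$ from a smooth complex surface to a disk, whose fibers are connected and are smooth except for $F=f^{-1}(0)$. We write $F=\sum m_iC_i$ and $d=\gcd(m_i)$.

Fiber germs have been listed in genus $1$, $2$ and $3$ (\cite{Ko}, \cite{NU}, \cite{AI}), and Enokizono \cite{E1} gave an algorithm that lists them for cyclic coverings of a ruled surface. Such lists grow very fast, so one would rather break a fiber into a few basic ones. The Morsification conjecture of Xiao and Reid (\cite{Re}, see \cite{AK}, \cite{E2}) predicts that nodal fibers and multiples of smooth curves are enough. Splitting families were constructed by Moishezon \cite{Mo} in genus $1$, by Horikawa \cite{Ho} in genus $2$, by Arakawa and Ashikaga \cite{AA} for hyperelliptic germs, and by Takamura \cite{Ta} for the topological types of genus at most $5$.

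For the topology of $S$, the relevant form of the problem is the following. A \emph{topological Morsification} of $f$ is a smooth map $f'\colon S\to\Delta$, equal to $f$ outside a compact set, whose singular fibers are Lefschetz fibers and, if $d>1$, one $d$-fold multiple of a smooth surface. The local models $x^2+y^2$ and $x^d$ are required to hold in orientation-preserving charts. The multiple fiber cannot be avoided, because a Lefschetz fibration over a disk has a section. The number of Lefschetz fibers is necessarily $\chi(F_{\rm red})-\chi(F_t)/d$, where $F_t$ is a general fiber.

A reduced fiber is Morsified by local perturbations, so the whole difficulty lies along the multiple components. Following Matsumoto \cite{Ma}, explicit families have been treated by perturbing their equations; see \cite{SV} and \cite{Ki} for recent work. The closest general statement is that of Portilla Cuadrado \cite{PC}, on positive factorizations of the monodromy of a reduced function on a surface singularity. For a closed fiber, that approach needs a component of multiplicity one, and it needs the function to extend holomorphically to a Stein deformation of the resolution. We use neither the result nor the method.

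Put $k(C)=C\cdot(F_{\rm red}-C)$. We call $C$ a \emph{chain curve} if it is smooth and rational, $C^2\le-2$ and $k(C)\le2$.

In \S1, we prepare a normal form of $F$ and some facts on polynomials. In \S2, we study spaces of polynomials with one critical value held fixed, which are our main tool. In \S3, we replace $f$ near the multiple components by families of polynomials. In \S4, we use the handles of these components to correct the singularities of the new map. This proves the case $d=1$ of the next theorem, and \S5 treats $d>1$.

\begin{thm}\label{main}
For every $m$ there is a number $G(m)$ with the following property. Let $f$ be a fiber germ whose multiplicities are at most $m$. Suppose that every component $C$ of multiplicity greater than $d$ is a chain curve or has geometric genus at least $G(m)k(C)$. Then $f$ has a topological Morsification.
\end{thm}

Nothing is assumed about the dual graph, the singularities of $F_{\rm red}$ or the complex structure. By Winters' theorem \cite{Wi}, the genera of the components of a normal crossing fiber can be raised at will, so every such configuration occurs among these germs. In \S5 we deduce two consequences. The first has no hypothesis on the singular fibers.

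\begin{cor}\label{cover}
Let $f\colon S\to B$ be a projective fibered surface of genus at least $2$, let $L$ be ample and let $n\ge2$. For $\nu\gg0$, let $S'\to S$ be the $n$-cyclic covering branched along a general member of $|n\nu L|$. Then every singular fiber of $S'\to B$ has a topological Morsification. If $f$ has no multiple fibers, then $S'$ carries a symplectic Lefschetz fibration which agrees with $S'\to B$ away from the singular fibers.
\end{cor}

\begin{cor}\label{periodic}
Let $\phi$ be an orientation-preserving map of order $n\ge 2$ of a closed surface of genus $g$, whose point stabilizers generate $\langle\phi\rangle$. Suppose that the quotient has $k$ branch points and genus $h\ge G(n)k$. Let $\ell$ be the total length of the Hirzebruch--Jung strings in the fiber with monodromy $\phi$. Then $\phi$ is isotopic to a product of $2(g-h)+\ell$ right-handed Dehn twists along curves whose images in the quotient surface are null-homotopic.
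\end{cor}

The bound $G(m)$ comes from compactness arguments and is not computed. We do not settle the case of multiple components of small genus. The maps $f'$ are not holomorphic, and we claim nothing about holomorphic splittings.

\section{Preliminaries}

Until the end of \S4 we assume $d=1$. We shrink $\Delta$ and multiply $f$ by constants freely. We write $D(\rho)=\{t\in\C:|t|\le\rho\}$, and $\mu_a$ for the group of $a$-th roots of unity. A component is \emph{multiple} if its multiplicity is at least $2$.

\subsection{Normal form}

\begin{lem}\label{normal}
After splitting off Lefschetz fibers, we may assume that $f$ is a smooth map with the following properties.

\noindent$(1)$ It is a submersion off $F$. Near each point of $F$ it is $x^a$, or $x^ay^b$ with $a>b\ge1$, in an oriented chart.

\noindent$(2)$ For a component of multiplicity $a$, the sum of the multiplicities of the other branches at its nodes is divisible by $a$.

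\noindent$(3)$ A multiple component $A$, with $k(A)$ nodes, either has genus at least $G(m)k(A)$, or is a sphere with $k(A)\le2$ for which the sum in $(2)$ is at least $2a$.
\end{lem}

\begin{proof}
In a Milnor ball at a singular point of $F_{\rm red}$, write $f=\prod f_j^{\,j}$, where $f_j$ defines the branches of multiplicity $j$. Put $f_\epsilon=\prod(f_j-\epsilon_j)^j$ with $\epsilon$ small and general. The curves $f_j=\epsilon_j$ are smooth and cross normally. On a shell near the boundary of the ball, $f_{s\epsilon}$ is locally a fixed power of a submersion for $0\le s\le1$. Hence $Xf_{s\epsilon}=-\partial_sf_{s\epsilon}$ can be solved for a vector field $X$, first locally and then on the shell. Its flow glues $f_\epsilon$ to $f$. The critical points with $f_\epsilon\neq0$ form a compact analytic subset of the ball. They are thus isolated, and we Morsify them locally. This gives (1), and (2) says that $F\cdot A=0$.

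A new component arises from a connected union of old ones of equal multiplicity. If some of these are not chain curves, its genus is at least the sum of their genera, and its number of nodes is at most the sum of their numbers $k$. Otherwise the union is a linear chain, since it meets another component. Its self-intersection is then at most $-2$, which gives (3).
\end{proof}

The components of the first kind in (3) are called \emph{large}. Start at a node of a large component and continue through multiple spheres as long as possible. We call the result a \emph{string}. It is a \emph{bridge} if it ends at a large component, and a \emph{tail} otherwise. By (2) and (3), the multiplicities along a string, ends included, form a convex sequence, and the greatest common divisor of consecutive terms is constant. They decrease strictly along a tail. Along a bridge they have a unique minimum, at a component called the \emph{bottom}, which may be an end. Every multiple sphere lies on a string.

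A \emph{block} is a connected component of the union of the multiple components. We work on one block at a time, and put
$$
N=\sum(a-b),
$$
the sum being over all nodes $x^ay^b$ lying on the block. By (2) applied to a component of largest multiplicity, $N$ is at least that multiplicity. By (2) applied to the components of even multiplicity, $N$ is even. Thus $N\ge2$, and $N\ge4$ if some multiplicity in the block exceeds $2$.

\subsection{Polynomials}

Let $P_a$ be the space of polynomials $x^a+c_2x^{a-2}+\dots+c_a$. The group $\mu_a$ acts on it by rotating $x$. A polynomial is \emph{regular} if it has $a-1$ distinct critical values. We use the following classical facts (\cite{Lo}, \cite[Chapter 5]{LZ}).

\smallskip
\noindent(P1) Taking critical values is a finite covering from the regular polynomials to the space of configurations of $a-1$ points in $\C$.

\smallskip
\noindent(P2) Join the points of a configuration to $\infty$ by disjoint arcs. The polynomials over it then correspond bijectively to the factorizations of a fixed $a$-cycle into $a-1$ transpositions. Braids act by Hurwitz moves, and these are transitive on the shortest factorizations of any given permutation.

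\smallskip
\noindent(P3) Near a general non-regular polynomial exactly two critical values collide. Their mean, the other critical values and one more function $w$ are local coordinates, and the difference of the two is $\pm w$ or $\pm w^{3/2}$.

\smallskip
The polynomials with critical values in the interior of $D(\rho)$ form a contractible set, as the homotopy $s^ap(x/s)$ shows.

\subsection{Families of branched coverings}

Let $X\to R$ be a disk bundle over a compact oriented surface. A smooth map $g\colon X\to D(\rho)$ is \emph{fiberwise branched of degree $a$} if, for a smooth family of complex structures on the disks, it is a holomorphic branched covering of degree $a$ on each of them, unbranched along the boundary. By uniformization with parameters, $g$ is given on each disk by an element of $P_a$, in a coordinate which is unique up to $\mu_a$. We call such a coordinate a \emph{frame}. So $g$ determines a flat $\mu_a$-bundle on $R$ and a section $\sigma$ of the associated $P_a$-bundle.

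\begin{lem}\label{realize}
Let $\sigma'$ be a section with critical values in the interior of $D(\rho)$, equal to $\sigma$ near $\partial R$. Then $\sigma'$ is the section of a fiberwise branched map on $X$ which equals $g$ near $\partial X$.
\end{lem}

\begin{proof}
Join $\sigma$ to $\sigma'$ by such sections $\sigma_s$. The disk bundles $\{|\sigma_s|\le\rho\}$ form a smooth family. Near the boundaries of the disks they are coverings of the product of $R$ and an annulus, which trivializes the family there. Extend this trivialization, keeping it constant near $\partial R$.
\end{proof}

The \emph{polar surface} $\Gamma$ is the set of fiberwise critical points, and $v=g|_\Gamma$ is the \emph{critical value map}. Where $\sigma$ is regular, $\Gamma\to R$ is a covering, by which we orient $\Gamma$. There $g=v(z)+w^2$ in oriented coordinates $(z,w)$ near $\Gamma$. So $g$ is a submersion where $v$ is, and a point where $v=z^2+\text{const}$ is a Lefschetz point.

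\begin{lem}\label{perturb}
Let $v'\colon\Gamma\to\C$ be smooth, with $|v'-v|<\eta/10$. Suppose that each point of the support of $v'-v$ is a simple critical point of its disk, whose value is at distance at least $\eta$ from the values of the other critical points and from $\partial D(\rho)$. Then $g$ can be modified, without changing $\Gamma$ or the map near the boundaries of the disks, so that it becomes $v'(z)+w^2$ near these points.
\end{lem}

\begin{proof}
Take a cut-off function $\beta$ with $\beta=1$ near $0$, support in $[0,\eta/2)$ and $|\beta'|\le4/\eta$. In each disk, on the component of $\{|g-v|<\eta/2\}$ containing the critical point, replace $g$ by $g+\beta(|g-v|)(v'-v)$. This is the composite of $g$ with a diffeomorphism of the target.
\end{proof}

\section{Chords}

A \emph{marked polynomial} $(p,t)$ is a regular $p\in P_a$ with a critical value $t$. Suppose that $t\ne0$ and that the ray $\{st:s\ge1\}$ is \emph{free}, that is, contains no other critical value. The $a$ lifts of the ray are labeled at infinity by the $a$-th roots of $t$, which we number cyclically by $\Z/a$. Two of the lifts start at the critical point. Their labels form the \emph{chord} $\{i,j\}$ of $(p,t)$. The chord has \emph{type} $c$ if $i-j=\pm c$.

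\begin{defn}
Let $\mathcal C\subset\{1,\dots,a-1\}$. Let $K$ be the set of regular polynomials whose critical values lie in $D(100)$ with at most one exception, where the exceptional value must lie in $D(200)$ and have a chord of type in $\mathcal C$. Let $K(\eta)$ be the compact subset where the critical values are at mutual distance at least $\eta$. Two marked polynomials $(p,t)$ and $(p',t)$ are \emph{equivalent} if they are joined by a path in $K(\eta)$ along which $t$ remains a critical value.
\end{defn}

It will be essential that the paths stay in the same set $K(\eta)$ as their ends.

\begin{lem}\label{spread}
There is $\eta_0>0$ such that, for all $\eta\le\eta_0$, every marked polynomial in $K(\eta)$ is equivalent to one in $K(\eta_0)$.
\end{lem}

\begin{proof}
We first isolate one critical value $u$. Given $\rho_*\le10^{-3}$, choose $\rho=100^{-j}\rho_*$ with $1\le j\le a$ so that no critical value is at a distance in $[\rho,100\rho)$ from $u$. We move only the values other than $u$ that are within $\rho$ of $u$. If $|u|\le1$, push each of them straight away from $u$ by the length $\rho$. If $|u|>1$, rotate them about $0$ through the angle $5\rho/|u|$, counterclockwise for those with argument at least $\arg u$ and clockwise for the others.

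In both cases the distances among $u$ and the moving values do not decrease. The moving values travel at most $6\rho$, stay $90\rho$ away from the remaining ones, and end at least $\rho$ away from $u$. Absolute values greater than $2$ do not change, so the lifted path stays in $K$.

Do this first for $u=t$ with $\rho_*=10^{-3}$. Then do it for each other value in turn, taking the previous $\rho$ as $\rho_*$. A value isolated at scale $\rho$ is never moved again, and stays $\rho/2$ away from the others. Let $\eta_0$ be half the smallest possible $\rho$.
\end{proof}

Fix distinct points $w_1,\dots,w_{a-2}$ with $0<|w_j|<1$. We call $(p,t)$ \emph{standard} if $|t|\ge10$ and the other critical values are the $w_j$. By (P2), every chord occurs for a standard polynomial with given $t$.

\begin{prop}\label{conn}
Let $\mathcal L$ be a compact set of marked polynomials $(p,t)$ in $K$ such that $|t|\ge10$, the ray is free, and the other critical values lie in $D(100)$. Assume that it contains all standard ones in $K$. For all small $\eta$, the following hold in $K(\eta)$.

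\noindent$(1)$ If $|t|\le20$, all polynomials marked by $t$ are equivalent.

\noindent$(2)$ If $|t|\ge10$, each of them is equivalent to a standard one.

\noindent$(3)$ Members of $\mathcal L$ with the same $t$ and the same chord are equivalent.

\noindent$(4)$ Let $10\le|t|\le100$, and let $i,j,k$ be distinct with $\{j,k\}$ of type in $\mathcal C$. Then standard polynomials with chords $\{i,j\}$ and $\{i,k\}$ are equivalent.

\noindent In particular, $K(\eta)$ is connected.
\end{prop}

\begin{proof}
We first find paths in $K$. An exceptional value other than $t$ can always be pulled into $D(100)$.

(1) Up to a translation of $x$, the polynomials marked by $t$ are the regular ones of the form $t+x^2q(x)$ with $q$ monic. They form a connected set. Any path in it can be brought into $K$ by contracting the critical values towards $t$.

(2) Move the other values to the $w_j$ inside $D(100)\setminus\{t\}$, and use (P1).

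(3) Contract the other values towards $0$ and then move them to the $w_j$. They do not meet the ray, so the chord is unchanged. Their transpositions form a shortest factorization of a permutation determined by the chord. Now apply (P2).

(4) In one of the two orders, $(j\,k)$ and $(i\,j)$ are the first two factors of a shortest factorization of the $a$-cycle. By (P2) there is therefore a polynomial in $K$ such that $t$ has the chord $\{i,j\}$, an exceptional value $u$ just on one side of the ray has the chord $\{j,k\}$, and the rest lie in $D(1)$. Moving $u$ across the ray conjugates $(i\,j)$ into $(i\,k)$. On either side we can pull $u$ radially into $D(1)$, and finish as in (3).

It remains to choose $\eta$. By Lemma~\ref{spread}, we may start in $K(\eta_0)$ in (1) and (2). Thus in each assertion the ends of the required path range over a compact set independent of $\eta$. Divide it into two closed cases: $|t|\le100$; and $|t|\ge100$ with all other values in $D(100)$. In the second case our paths keep the other values in $D(100)$. In either case, a motion of the other values that works for one pair of ends works for all nearby pairs, after short adjustments at its ends. Compactness gives a uniform $\eta$.

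For the last statement, move $t$ radially through standard polynomials, or through those with critical values $t,t+w_1,\dots,t+w_{a-2}$, and use (1).
\end{proof}

\section{Families of polynomials along the fiber}

\subsection{Facets}

Let $A=\{x=0\}$ and $B=\{y=0\}$ meet at a node $x^ay^b$, and put $c=a-b$. Take a cut-off function $\chi$ with small support, equal to $1$ near $0$ and with $\chi'<0$ where $0<\chi<1$. Shrink $\Delta$ so that $\chi(|x|)=1$ or $\chi(|y|)=1$ near each point of the chart. For small $\epsilon$, replace $f$ by
\begin{equation}\label{bark}
x^c\bigl(xy+\epsilon\chi(|x|)\chi(|y|)\bigr)^b .
\end{equation}
This is a cut-off version of a local barking deformation \cite{Ta}. The change is $C^1$-small, so it can be undone near $\partial\Delta$ without creating critical points.

On a line $y=\text{const}\neq0$ with $\chi(|y|)>0$, where $\chi(|x|)=1$, the function \eqref{bark} has one non-zero critical value
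$$
\text{const}\cdot\chi(|y|)^a\,y^{-c}.
$$
We call it the \emph{seam value}. It is an orientation-preserving $c$-fold covering as a function of $y$. Where $\chi(|y|)=1$ and $x\ne0$, the function \eqref{bark} is locally a $b$-th power of a submersion. Hence all critical points of the new $f$ lie on its zero fiber.

Multiply $f$ by a large constant. The circle in $A$ on which the seam value has absolute value $1000a-500$ is a \emph{seam of type $c$}. Inside it, the zero fiber consists of the disk $x=0$ with multiplicity $c$ and an annulus of multiplicity $b$ running into $B$. The \emph{facets} are the following surfaces:
\begin{itemize}
\item each of these disks with $c\ge2$;
\item for each multiple component $A$, the surface $R_A$ obtained by removing the disks bounded by its seams, and prolonging $A$ by the above annulus at each node where it is the branch of lower multiplicity.
\end{itemize}
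A facet of multiplicity $a$ has a transverse disk bundle on which $f$ is fiberwise branched of degree $a$ over $D(1000a)$. Near a seam we take the disks in the lines $y=\text{const}$. The disks of the lower facets, prolonged slightly beyond the seam, then lie in those of the upper facet. Elsewhere the bundles are disjoint, and together they contain all critical points of $f$ on the block.

We prescribe new sections in the order of increasing multiplicity, and realize them by Lemma~\ref{realize}. On a lower facet the section returns to a pure power in the prolongation. The map on the upper facet is then still fiberwise branched. Near the seam its critical values are the seam value and those of the lower facets. The polar surfaces of the facets therefore fit together to one surface $\Gamma$, with one boundary circle for each seam.

\subsection{Sections along the strings}

Fix small arcs $I_\pm\subset S^1$ centered at $\pm1$, and put
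$$
\Omega_\pm=\{t\in D(100):\pm\re t\ge-2\}.
$$
Parametrize each seam by $S^1$ so that the argument of the seam value is a function depending only on $c$, and lies within $\pi/4$ of $\pi$ on $I_+$ and within $\pi/4$ of $0$ on $I_-$. Identify annular facets with $S^1\times[0,1]$ accordingly, up to complex conjugation on $S^1$. Homotopies are made stationary where they are concatenated.

A number $\delta>0$ will be chosen later. Let $T$ be a finite $\delta$-dense subset of $D(100)$.

\smallskip
\noindent(a) \emph{Disks.} On a facet which is a disk, take the section $q(x)+s(z)$. Here $q$ is regular, with critical values in $\{|\re t|<1/2,\ 2<\operatorname{Im}t<3\}$, and different disks of a string use different imaginary parts. The function $s$ takes values in $[-3,3]$, equals $\mp3$ on $I_\pm$, and is radially constant near the boundary. Each of its level sets is connected and reaches the boundary.

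\smallskip
\noindent(b) \emph{Bottoms.} For each $b$ and each $h\in\mu_b$, fix a section $\lambda_h$ over $S^1$ of the flat $P_b$-bundle with holonomy $h$. We take it regular, constant on $I_\pm$, and with critical values in $D(1)$. For $t\in D(100)$ with $\pm\re t\ge0$, consider all standard polynomials marked by $t$ if $|t|\ge10$, and all polynomials with critical values $t,t+w_1,\dots,t+w_{b-2}$ if $|t|\le20$. By (P2), these and the values $\lambda_h(I_\pm)$ lie in a compact path-connected set $M_\pm$ of regular polynomials with critical values in $\Omega_\pm$.

Insert into $\lambda_h$, over each of $I_\pm$, an \emph{excursion}: a path in $M_\pm$, traversed forth and back, which visits all the above polynomials with $t\in T$. If the bottom of a bridge is a sphere, use this loop on every parallel circle of its annular facet. If the bottom is large, use it on the corresponding boundary circle.

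\smallskip
\noindent(c) \emph{Crossing a seam.} On a \emph{first collar} of the seam in the upper facet, move the seam value radially inwards to the absolute value $30-10/a$. Keep the other critical values constant along the transverse segments. If the upper facet is an annulus, this collar is all of it.

\smallskip
\noindent(d) \emph{Entering a large facet.} On a second collar, retract the excursions along themselves and keep the other values constant. On a third collar, shrink radially by the factor $3$ all the values that began as seam values. A large bottom needs only the second collar.

\smallskip
The critical values stay distinct throughout. Indeed, the seam values lie on distinct circles outside $D(8)$, and over $I_\pm$ the seam values and those of (a) avoid $\Omega_\pm$. So (P1) defines the sections in (c) and (d). At the end of (d), all critical values have absolute value less than $10$, and the loop does not depend on the excursions.

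\subsection{Sections on the large facets}

Let $A$ be large, of multiplicity $a$. Let $H_A\subset\mu_a$ be the holonomy group on $R_A$, and let $r_A$ be its index. We fix an orbit of frames under parallel transport, and call them \emph{admissible}. A class in $H^1(\,\cdot\,;\Z/a)$ of a surface of genus $g\ge 1$ with one boundary circle is the reduction of a multiple of a primitive integral class. It therefore vanishes on a subsurface of genus $g-1$ with one boundary circle. Thus $R_A$ is obtained from a surface $R_A^0$ of genus one by adding handles with trivial holonomy. We work on $R_A^0$ for now, and restore the handles in \S4.

Cut the complement of the collars in $R_A^0$ into $k(A)$ pairs of pants. Put the loops $\lambda_h$ on the interior cutting circles. Extend the section over the pants in general position, with critical values in the interior of $D(10)$. It is non-regular only at finitely many \emph{special points}, and there are none if $a=2$.

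At a special point, $w$ or $\bar w$ in (P3) is an oriented coordinate $z$ on the facet. Keep $w$, and change the other coordinates slightly so that, near the point, the other critical values are constant and the mean is $t_0+10z$. Take small concentric closed disks $U\subset U^+$ in this region. Let $E\subset E^+$ be the subsets of $\Gamma$ formed by the two colliding critical points over all these disks. The map $f$ is a submersion along $E^+$, because the term $10z$ dominates. Over each $U^+$, the map $v|_{E^+}$ preserves orientation, and is either a pair of embeddings or topologically a simple branch point. In particular, it is at most two-to-one.

Call a \emph{part} of $A$ either one of its pants, or the collars at one boundary circle together with the disks and annuli of the string that descend from it. Every disk or annular facet belongs to a part. The multiplicities are bounded by $m$ and strictly monotone in a part. We can therefore take all parts, with their sections, from a finite list depending only on $m$ and on the excursions. We put eight versions of each pair of pants in the list. By moving the points $t_0$ and shrinking the disks, we make the sets $v(E^+)$ of all special points in the list disjoint. A block has at most $2N$ pants, and we use each version number at most $\lceil N/4\rceil$ times.

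Define $K=K_A$ by means of
$$
\mathcal C_A=\{c:\ c\cdot\#(\text{seams of type }c\text{ in }A)\ge2r_A\}.
$$
Let $Z_A$ be the set of points of $R_A^0$ outside the disks $U$ where the section lies in $K_A$. It omits only these disks and initial portions of the first collars. A point of $\Gamma$ is \emph{passive} if it corresponds to the seam value of a first collar, while that value is moving, and does not lie over any $Z_A$. The other points of $\Gamma\setminus E$ are \emph{active}. Consider the points of $\Gamma$ given by the value of one seam of type $c$ in $A$, over its three collars. Over a small disk in $\{10\le|t|\le300\}$ they form $c$ connected \emph{sheets}, each mapped onto the disk.

\begin{lem}\label{formal}
The following hold.

\noindent$(1)$ The map $v$ has degree $N$ over $D(1000)$, and $v|_{E^+}$ takes each value at most $N-2$ times. The Jacobian of $v$ is non-negative where $|v|\ge10$. At passive points it is positive and $|v|>20$.

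\noindent$(2)$ An active point in a part of $A$ is joined to a point over $Z_A$ by a path in $\Gamma\setminus E$ on which $v$ is constant.

\noindent$(3)$ At most one seam in $A$ has a type outside $\mathcal C_A$. If $c\in\mathcal C_A$ and $10\le|t|\le200$, then each chord of type $c$ occurs, in admissible frames, on at least two sheets over $t$.

\noindent$(4)$ Let $A$ be an end of a bridge whose consecutive multiplicities have greatest common divisor $\gamma$. Let $t\in T$ with $|t|\ge10$ and $\pm\re t\ge0$. On the excursion over $I_\pm$, the marked point of a standard polynomial with chord $\{i,j\}$ is joined, with $v$ constant, to a point over $Z_A$ with free ray. Its chord there is congruent to $\{i+e,j+e\}$ modulo $\gamma$, where $e$ does not depend on $i,j$.
\end{lem}

\begin{proof}
(1) The boundary circle of a seam of type $c$ winds $c$ times, so the degree is $N$. If $E^+\ne\emptyset$, then $N\ge4$ is even, and $2\lceil N/4\rceil\le N-2$. Where $|v|\ge10$, either a seam value is moving inwards or $v$ factors locally through an interval.

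(2) Follow the level sets of $s$ and the transverse segments of the collars. Over a disk $U$, the values outside $E$ are constant.

(3) As we go around the seam, its value turns $c$ times, and the chord advances by one at each turn. So the holonomy is the rotation by $\pm c$, and $r_A$ divides $c$. The $c$ sheets carry $c$ consecutive translates of one chord of type $c$. Hence every $H_A$-orbit of such chords occurs on at least $c/r_A$ of them. A type $c$ that occurs is outside $\mathcal C_A$ only if $c=r_A$ and it occurs once.

(4) Follow the transverse segment. The ray stays free by the choice of $I_\pm$, so the chord changes only by relabeling at the seams. At a seam, remove from an upper disk small neighborhoods of the two clusters of zeros. The winding numbers of $f$ on the boundary circles are $a$, $b$ and $c$, all divisible by $\gamma$. So $f^{1/\gamma}$ is single-valued there, and its argument is constant on each lift of the ray. It reads the label modulo $\gamma$ in both frames, up to a shift that is constant over $I_\pm$.
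\end{proof}

We now fix $\eta$. The excursions stay in $M_\pm$, so the marked polynomials over $Z_A$ in (3) and (4) lie in a compact set $\mathcal L$ independent of $\delta$. Choose $\eta<1$ so that Proposition~\ref{conn} holds for all $a\le m$ and all $\mathcal C$, with these sets $\mathcal L$. Require also that the value at each point of $\Gamma\setminus E$ be at distance at least $\eta$ from the other critical values of its disk. Then $\eta$ depends only on $m$.

Next take a triangulation of the plane of mesh less than $\eta/1000$. In its barycentric subdivision, the open stars of the barycenters of the $j$-simplices form a disjoint family $\mathcal W_j$, for $j=0,1,2$. Choose $\delta<\eta/1000$ so that every subset of $D(400)$ of diameter at most $100\delta$ lies in one of these stars. Require also that a connected subset of $\Gamma$ which meets $E$, and whose image has diameter at most $\delta$, lie in the interior of $E^+$. Then $\delta$, and hence the list of parts, depends only on $m$.

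\section{Morsification of non-multiple fibers}

The map $v$ may be degenerate or reverse the orientation. We shall approximate it by a branched covering, after making its level sets nearly connected.

\subsection{Nets}

Let $A$ be large. Choose $\delta'$ so that, on the ball of radius $10\delta'$ about any point of $K_A(\eta)$, each critical value varies by less than $\delta$. Take a finite set of polynomials at Hausdorff distance less than $\delta'$ from $K_A(\eta)$, and join by a segment any two at distance at most $4\delta'$. This connected graph is the \emph{net} of $A$.

Choose finitely many interior points $z$ of $Z_A$ such that every point of $Z_A$ is joined to one of them by a path in $Z_A$ along which the section moves less than $\delta'$. We make this choice once for each part in the list and each $\mathcal C$. For each $z$ and \emph{each} admissible frame at $z$, attach an edge from $z$ to a vertex within $\delta'$ of the polynomial at $z$ in that frame. The flat bundle and the section extend over the graph.

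Replace each vertex by a sphere and each edge by a tube, and pull back the section by the collapsing map. This gives a surface $R_A^1$ of genus $O(k(A))$. Here and below, implied constants depend only on $m$. The bundle is glued by admissible frames, so the holonomy group is still $H_A$. Sliding the feet of the new handles along suitable paths in $R_A^0$ makes their holonomy trivial. Thus
\begin{equation}\label{same}
R_A\cong R_A^1\mathbin{\#}(\text{handles with trivial holonomy})
\end{equation}
as surfaces with flat bundles, relative to the boundary, once $G(m)$ is large.

From now on $\Gamma$ is formed with the surfaces $R_A^1$. Its new points are active, and Lemma~\ref{formal}(1) still holds. A path in $\Gamma\setminus E$ is \emph{short} if its image under $v$ has diameter at most $20\delta$.

\begin{prop}\label{link}
The following hold.

\noindent$(1)$ An active point in a part or in the net of $A$ is joined by a short path to a point over a vertex of that net.

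\noindent$(2)$ Two points of $\Gamma\setminus E$ with values in $D(15)$ at distance at most $\delta$ are joined by a short path.

\noindent$(3)$ If $x$ is active, $|t|\ge11$ and $|v(x)-t|\le\delta$, then $x$ is joined by short paths to two distinct points of $v^{-1}(t)$.
\end{prop}

\begin{proof}
Say that two points are \emph{$t$-linked} if they are joined by a path in $\Gamma\setminus E$ on which $|v-t|<\delta$. This is an equivalence relation. A marked polynomial $(p,t)$ in $K_A(\eta)$ determines a critical point over each vertex within $2\delta'$ of $p$. We call these its \emph{shadows}. They are $t$-linked to each other. By subdividing a path, we see that the shadows of equivalent marked polynomials are $t$-linked. Likewise, if the marked value moves along a segment, the shadows of the two ends are joined by a path whose image stays within $\delta$ of the segment.

A point over $Z_A$ with value $t$ is $t$-linked to the shadows of its marked polynomial in every admissible frame. By Lemma~\ref{formal}(2), every active point is thus $t$-linked to a shadow of some $(p,t)$. This proves (1).

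In (2), both points are active. Take $t\in T$ near their values. By Proposition~\ref{conn}(1) and a small translation of all critical values, each point is joined to the shadows of the polynomials marked by $t$ in some net. In one net these shadows are all $t$-linked. The excursions link them across every bridge, and the bridges connect the large components of the block. This proves (2).

For (3), fix $t\in T$ with $|t|>10$. Call a chord of $A$ \emph{grounded} if the shadows of its standard polynomials are $t$-linked to two different sheets over $t$. We claim that all chords are grounded. Let
$$
\mathcal U_A\subset(\Z/a)^2
$$
be the set of pairs $(i,j)$ with $i\ne j$ whose chord is not grounded. It is symmetric. The integers $n$ for which $(i,j)\mapsto(i,j+n)$ preserves it form a group $d_A\Z$, and $d_A$ divides $a$.

Let $c\in\mathcal C_A$. Chords of type $c$ are grounded, by Lemma~\ref{formal}(3) and Proposition~\ref{conn}(3). So if $(i,j)\in\mathcal U_A$, then $j+c\ne i$, and $(i,j+c)\in\mathcal U_A$ by Proposition~\ref{conn}(4). Hence $d_A$ divides $c$.

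We show by descending induction on $a$ that $d_A$ divides the multiplicity of every neighbor of $A$. A higher neighbor begins a bridge with bottom $A$, whose other end $A'$ has higher multiplicity. By induction, $d_{A'}$ divides the number $\gamma$ of this bridge. By Lemma~\ref{formal}(4), $\mathcal U_A$ is the inverse image of a translate of the reduction of $\mathcal U_{A'}$ modulo $\gamma$. So $d_A$ divides $\gamma$. A lower neighbor has multiplicity $a-c$, where $c\in\mathcal C_A$ with at most one exception. Lemma~\ref{normal}(2) takes care of the exception.

It follows that both ends of any bridge have sets $\mathcal U$ pulled back from $(\Z/\gamma)^2$. By Lemma~\ref{formal}(4), the two subsets of $(\Z/\gamma)^2$ differ by a diagonal translation. So $d_A$ is the same for all $A$ in the block. It divides the multiplicities of all components in the block or adjacent to it. Either one of these is $1$, or the block is the whole fiber. As $d=1$, we get $d_A=1$ in both cases. Since $\mathcal U_A$ misses the diagonal, it is empty. This proves the claim.

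Now an active point as in (3) is $t_1$-linked to a shadow of a standard polynomial $(p,t_1)$, by Proposition~\ref{conn}(2). If $|t_1|\le100$, move $t_1$ to a nearby point of $T$ and use the claim. Otherwise its chord has type in $\mathcal C_A$, and Lemma~\ref{formal}(3) and Proposition~\ref{conn}(3) apply directly. In both cases we reach two sheets, and we follow them to the required value.
\end{proof}

\subsection{Approximation by a branched covering}

Adding a handle with constant section to the sphere of a vertex adds one handle to $\Gamma$ for each critical point over it. The next proof is modeled on the classical reduction of surface maps to branched coverings (cf.\ \cite{Ed}). The extra handles allow us to keep the change small.

\begin{prop}\label{approx}
One can specify $O(k(A))$ handles at vertices of the net of each $A$ so that the following holds after these handles, and any number of further ones at vertices, are added. There is a smooth map $v'\colon\Gamma\to\C$ with $|v'-v|<\eta/20$ and $v'=v$ near $E\cup\partial\Gamma$, which is an orientation-preserving local diffeomorphism on $\Gamma\setminus E$ except at finitely many points with local model $z^2$.
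\end{prop}

\begin{proof}
Take a second triangulation of the plane, of mesh less than $\delta$, transverse to $v$ on all parts in the list and all nets, and with the special values $t_0$ inside triangles. Only triangles meeting $D(300)$ will be used. Call a simplex \emph{inner} if it lies in $D(14)$, and \emph{outer} otherwise. Cut $\Gamma$ into \emph{pieces} along the inverse image of the edges. A piece is \emph{frozen} if it meets $E$. It then lies in $E^+$.

By a \emph{surgery} we mean removing small disks about two points, its \emph{feet}, and gluing the two circles so as to get an oriented surface. We perform surgeries abstractly, and justify them in Step 5. The two feet will always be joined in the original $\Gamma\setminus E$ by a short path, slightly prolonged, and one foot will be active.

\smallskip
\noindent\emph{Step 1: vertices.} Points of negative sign over a vertex occur only in $D(10)$. By Lemma~\ref{formal}(1), the points over such a vertex outside the frozen pieces have signed count at least $2$. Pair each negative one with a different positive one, using Proposition~\ref{link}(2). Perform the surgery, gluing the circles by means of $v$.

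There are now exactly $N$ points over each vertex, all positive. An arc over an edge with both ends over the same vertex would have ends of opposite signs. So the inverse image of an edge consists of $N$ arcs running from one end to the other, and some circles.

\smallskip
\noindent\emph{Step 2: edges.} A circle contains active points, namely the points where its map to the edge is critical. Join one of them by a surgery to a point of an arc over the same edge, matching the two sides of the edge. For an inner edge, take an arc outside the frozen pieces and use Proposition~\ref{link}(2). For an outer edge, use Proposition~\ref{link}(3) at one of its ends. The circle is absorbed into the arc. We take the removed disk so small that another active point of the circle survives.

The boundary of each piece now covers the boundary of its triangle positively, in the combinatorial sense. We call the number of turns the \emph{degree} of the piece.

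\smallskip
\noindent\emph{Step 3: triangles.} Over an inner triangle, join every non-frozen piece to a fixed one by a surgery in the interior, using Proposition~\ref{link}(2). The result has degree at least $2$. Over an outer triangle, join each piece containing an active point to the pieces containing two distinct points over one vertex, using Proposition~\ref{link}(3). Now every piece is frozen, or has degree at least $2$, or is untouched and consists of passive points. In the last case $v$ maps it diffeomorphically onto its triangle.

\smallskip
\noindent\emph{Step 4: the covering.} Map each arc homeomorphically onto its edge, and keep $v$ on the frozen and the untouched passive pieces. Any other piece is connected, say of genus $h$, with $s$ boundary circles and degree $n\ge2$. Its boundary map has a monodromy permutation with $s$ cycles. This permutation is a transitive product of $n+s-2+2h$ transpositions: to a shortest factorization add $s-1+h$ pairs of equal transpositions, the first $s-1$ of which join the cycles. So the boundary map extends to a simple branched covering of the triangle by the piece.

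This works for every $h$. It therefore still works if handles are added to $\Gamma$ over vertices of the nets, since these points are active. We obtain an orientation-preserving branched covering within $2\delta$ of $v$.

\smallskip
\noindent\emph{Step 5: realizing the surgeries.} For each surgery, Proposition~\ref{link}(1) joins the active foot to a point over a vertex of a net. Specify one handle at that vertex. Both feet are joined to this point by arcs in $\Gamma\setminus E$ whose images lie in one star of $\mathcal W_0$, $\mathcal W_1$ or $\mathcal W_2$. We may assume that the arcs avoid the other feet.

Push the feet along these arcs by isotopies supported near the arcs, first for the stars of $\mathcal W_0$, then for $\mathcal W_1$, then for $\mathcal W_2$. Each round preserves the inverse image of every star in its family. So the three rounds change $v$ by less than $6\eta/1000$, however many arcs there are. Each surgery has now become a connected sum with a torus at the specified point. This identifies the surgered surface, with the surplus handles allowed in Step 4, with the polar surface after the handles are added.

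Transport the covering of Step 4 by this identification. A homeomorphism of smooth surfaces can be approximated by a diffeomorphism, relative to a closed set near which it already is one. So we can make the covering smooth with local models $z^2$, without changing it near $E\cup\partial\Gamma$. This is $v'$.

\smallskip
Finally we count. The parts and the net of $A$ are made of $O(k(A))$ members of a finite list, and of spheres on which $v$ is locally constant. They therefore meet $O(k(A))$ of the original points over vertices, arcs, circles and pieces. Every later circle or piece is obtained by joining original ones, and gives rise to at most two surgeries. So $O(k(A))$ handles are specified on the net of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d=1$]
Choose $G(m)$ so that $G(m)k(A)$ bounds the genus of $R_A^1$ plus the number of specified handles. Add these handles, and further ones at a vertex, until the genus of $A$ is reached. By \eqref{same}, we obtain sections on the actual facets. Lemma~\ref{realize} realizes them by a modification of $f$ on $S$.

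At each point of $\Gamma\setminus E$, the value of $v$ is at distance at least $\eta/2$ from the other critical values of its disk. So Lemma~\ref{perturb} replaces $v$ by the map $v'$ of Proposition~\ref{approx}. Its formula gives the same result on the two sides of a seam. The new map is a submersion off $\Gamma$ and along $E$, and its critical points on $\Gamma\setminus E$ are Lefschetz points. Do this for every block, and separate the critical values by a small perturbation.
\end{proof}

\section{Multiple fibers and applications}

\begin{proof}[Proof of Theorem~\ref{main} for $d>1$]
The normalization $\widetilde S$ of $\{s^d=f\}$ is an unramified $\mu_d$-covering of $S$. The function $s$ is an equivariant fiber germ on it, with multiplicities $m_i/d$, whose greatest common divisor is $1$. It suffices to find an equivariant topological Morsification $s'$ of $s$ with $0$ as a regular value, for then $(s')^d$ descends to the required map. We run \S\S1--4 on $\widetilde S$ with the following choices.

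\smallskip
\noindent(i) The normal form and the facets are constructed on $S$ and lifted. A facet of multiplicity $da$ in $S$ has a flat $\mu_{da}$-bundle, and $\zeta\in\mu_{da}$ acts on $P_a$ by $p(x)\mapsto\zeta^{-a}p(\zeta x)$. Sections of the associated bundle are the same as equivariant sections upstairs. This action rotates the critical values, so it preserves $K_A(\eta)$, where $\mathcal C_A$ is defined upstairs. We take $T$ and $\mathcal L$ invariant.

\smallskip
\noindent(ii) The group permutes the strings freely, since an element preserving a string fixes a node or preserves a sphere, and so has a fixed point. We apply \S3.2 to one string in each orbit and transport the result. The genus one models, the pants, the nets and the handles are chosen downstairs, which is where the genus hypothesis is used. We make the sets $v(E^+)$ in the list disjoint from all their rotations and those of each other. Then Lemma~\ref{formal}(1) holds upstairs.

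\smallskip
\noindent(iii) A facet upstairs may carry several copies of its net, each attached by a full orbit of frames. The proof of Proposition~\ref{link} applies to any choice of one copy on each facet. For assertion (2) we must also link two copies on one facet. Both are $t$-linked to any point over $Z_A$ with value $t\in T\cap D(20)$. Such a point is supplied by a bridge. If the block has no bridge, it exists by Lemma~\ref{formal}(1) and (2).

\smallskip
\noindent(iv) Both triangulations are taken invariant, with $0$ as a vertex. Having $0$ as a critical value is a condition of real codimension two on a polynomial. So general loops, excursions and nets avoid it, and general sections on the pants are transverse to it. Thus $0$ is a regular value of $v$. The group acts freely on the edges, on the triangles and on the union of the polar surfaces. We therefore perform Steps 1--4 of Proposition~\ref{approx} orbit by orbit, pairing orbits of points over $0$. The isotopies and the smoothing of Step 5 are performed on the quotient and lifted.

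\smallskip
The resulting $v'$ is equivariant and has no branch point over the vertex $0$. The formula in Lemma~\ref{perturb} is also equivariant, and it gives $s'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cover}]
A general branch curve meets the reduction of each singular fiber of $f$ transversally at smooth points. So each component $C$ of such a fiber has an irreducible inverse image $C'$ of the same multiplicity, with $k(C')=nk(C)$. By the Hurwitz formula, the geometric genus of $C'$ tends to infinity with $\nu$. The other singular fibers of $S'\to B$ are reduced. Hence Theorem~\ref{main} applies to every fiber. A Lefschetz fibration of genus at least $2$ on a closed oriented $4$-manifold has a symplectic form for which the fibers are symplectic \cite[Theorem 10.2.18]{GS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{periodic}]
Give the surface $\Sigma$ a $\phi$-invariant complex structure. The minimal resolution of a diagonal quotient $(\Sigma\times\Delta)/\mu_n$ is a fiber germ with monodromy $\phi$. Its fiber consists of a curve of genus $h$ and multiplicity $n$, and $k$ strings of chain curves of smaller multiplicity. The hypothesis on stabilizers means that $d=1$. Theorem~\ref{main} gives a Lefschetz fibration with
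$$
(2-2h+\ell)-(2-2g)=2(g-h)+\ell
$$
critical points. Its vanishing cycles bound disks in the total space, to which the quotient map $\Sigma\to\Sigma/\langle\phi\rangle$ extends.
\end{proof}

\end{document}
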